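\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sst}{\text{-}\mathrm{sst}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\title{Truncated Polynomial Rings and Moduli of Points\\ on the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the presentation, due to Franzen and Reineke, of the
Chow rings of moduli of weighted points on $\PP^1$, and of their theorem that
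the moduli space of $2n\geq 6$ points has two small desingularizations with
non-isomorphic rational cohomology rings. One of the two rings surjects onto
$\Q[t]/(t^n)$, and the other does not.
\end{abstract}

\section{Introduction}

The quotient of $(\PP^1)^m$ by $\PGL_2$ in the sense of geometric invariant
theory depends on a choice of weights for the $m$ points
\cite[Chap.\ 3]{GIT}. Generic weights give a smooth projective variety of
dimension $m-3$. Equal weights on $m=2n\geq 6$ points give a variety with
isolated singularities, which can be resolved by making the first point slightly
heavier or slightly lighter. Both resolutions are small, so both compute the
intersection cohomology of the singular quotient. Franzen and Reineke
\cite{FR} describe the rational Chow ring for all weights and, as their main
application, prove that the two resolutions have non-isomorphic rational
cohomology rings. Earlier examples of this phenomenon are found among Schubert
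varieties \cite{GM}.

For generic weights the quotients are polygon spaces, whose cohomology rings
were computed by Hausmann and Knutson \cite{HK}. Paksoy \cite{Pak}, who credits
ideas of Klyachko, writes the relations as products of classes of diagonals.
Spink and Tseng \cite{ST} determine the integral Chow ring of
$[(\PP^1)^m/\PGL_2]$ and point out that excising diagonals yields the rational
Chow ring of the quotient. Farber, Hausmann and Sch\"utz \cite[Thm.\ 3]{FHS}
show that for $m\neq 4$ the integral or mod $2$ cohomology ring determines the
chamber of the weights up to permutation. This does not rule out isomorphisms
over $\Q$.

In this note we reprove both theorems of \cite{FR}, using only the formal
properties of equivariant Chow and cohomology rings. After fixing the stability
conditions in Section \ref{s:stab}, we obtain the presentation in Section
\ref{s:chow} by removing the unstable diagonals one at a time; see Theorem
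\ref{t:pres}. This treats Chow rings and cohomology together and needs no
results on quiver moduli. The ingredients of this part are known: the diagonal
classes are those of \cite{Pak,ST}, and the induction is an elementary case of
the method of Atiyah--Bott \cite{AB} and Kirwan \cite{Kir}.

The main simplification is in Section \ref{s:ring}. The argument of \cite{FR}
classifies the automorphisms of an auxiliary graded ring, passes to a quotient,
and compares two varieties of nilpotent elements; the case $n=3$ requires a
separate computation. We ask instead which rings $\Q[t]/(t^k)$ are quotients of
the cohomology ring. A homomorphism to such a ring gives, to first order, a
choice of $m$ signs, and the answer can be read off for all generic weights.
This is Proposition \ref{p:trunc}, for which we know of no earlier source. It
separates the two resolutions for all $n\geq 3$ at once; see Theorem
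\ref{t:main} and Corollary \ref{c:main}.

\section{Stability Conditions for Point Configurations}\label{s:stab}

We work over $\C$. Let $m\geq 3$ and $P=(\PP^1)^m$. For a non-empty subset
$I\subseteq\{1,\ldots,m\}$, let $\Delta_I\subseteq P$ be the locus where the
points $p_i$ with $i\in I$ coincide.

A stability condition $\theta$ is a tuple of rational numbers $0<\theta_i<1$
with sum $2$. Put $\theta_I=\sum_{i\in I}\theta_i$. As in \cite{FR}, we call $I$
\emph{forbidden} if $\theta_I>1$. Supersets of forbidden sets are forbidden, and
any two forbidden sets meet. The semi-stable locus and the moduli stack are
\[
 P^{\theta}=P\setminus\bigcup_{I\text{ forbidden}}\Delta_I,
 \qquad
 \cM^{\theta\sst}=[P^{\theta}/\PGL_2].
\]
We call $\theta$ \emph{generic} if $\theta_I\neq 1$ for all $I$. In that case
exactly one of any two complementary subsets is forbidden, $\PGL_2$ acts freely
on $P^\theta$, and the stack is a smooth projective variety $M^\theta$ of
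dimension $m-3$.

Now let $m=2n$ and $\theta^0=(1/n,\ldots,1/n)$. For a rational number
$0<\epsilon<1/n$ define $\theta^+$ and $\theta^-$ by
\[
 \theta_1^\pm=\frac1n\pm\epsilon,\qquad
 \theta_i^\pm=\frac1n\mp\frac{\epsilon}{2n-1}\quad(i\geq 2).
\]

\begin{lem}\label{l:min}
Both $\theta^+$ and $\theta^-$ are generic. The minimal forbidden subsets are
\begin{itemize}
\item for $\theta^+$, the $n$-element subsets containing $1$ and the
$(n+1)$-element subsets not containing $1$;
\item for $\theta^-$, the $n$-element subsets not containing $1$.
\end{itemize}
\end{lem}

\begin{proof}
The weight $\theta_I^\pm$ differs from $|I|/n$ by at most $\epsilon$. So it is
greater than $1$ if $|I|>n$ and less than $1$ if $|I|<n$. If $|I|=n$, then
$\theta_I^+>1>\theta_I^-$ when $1\in I$, and $\theta_I^+<1<\theta_I^-$
otherwise. The lists follow.
\end{proof}

\begin{rem}\label{r:small}
Let $M^{\theta^0\sst}$ be the projective quotient of $P^{\theta^0}$. The
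inclusions $P^{\theta^\pm}\subseteq P^{\theta^0}$ induce morphisms
$M^{\theta^\pm}\to M^{\theta^0\sst}$, which are isomorphisms away from the
finitely many strictly semi-stable points. The fibers over those points are
covered by the loci $(\Delta_I\cap P^{\theta^\pm})/\PGL_2$ with $|I|=n$. These
have dimension at most $n-2<\frac12(2n-3)$, so both morphisms are small
desingularizations. See \cite{Rei} for a general result of this kind.
\end{rem}

\section{Chow Rings and Cohomology Rings}\label{s:chow}

For a smooth $\PGL_2$-variety $W$, let $h(W)$ denote either its equivariant Chow
ring \cite{EG} or its equivariant cohomology ring, with rational coefficients.
Thus $h(P^\theta)$ is the Chow ring or the cohomology ring of
$\cM^{\theta\sst}$.

As usual, we may compute these rings with $\SL_2$ in place of $\PGL_2$. For
cohomology, this holds because $B\{\pm1\}$ is rationally acyclic. For Chow
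rings, recall that the rational equivariant Chow ring of a proper action on a
smooth variety is that of the quotient \cite[Thms.\ 3, 4]{EG}, and apply this to
$\SL_2$ acting on $W\times E$, where $E$ is a finite-dimensional approximation of
$E\PGL_2$.

We have $h(\mathrm{pt})=\Q[Y]$ with $Y=-c_2(\C^2)$, and $c_1(\C^2)=0$. Let $X_i$
be the first Chern class of $\cO(1)$ on the $i$-th factor of $P$. The projective
bundle theorem gives
\[
 h(P)=\cA:=\Q[X_1,\ldots,X_m,Y]/(X_1^2-Y,\ldots,X_m^2-Y).
\]
The divisor $\Delta_{\{i,j\}}$ is cut out by the determinant, an invariant
section of $\cO(1)\boxtimes\cO(1)$, so its class is $X_i+X_j$. For any $i\in I$,
the diagonal $\Delta_I$ is the transversal intersection of the
$\Delta_{\{i,j\}}$ with $j\in I\setminus\{i\}$. Its class is therefore
\begin{equation}\label{e:D}
 D_I=\prod_{j\in I\setminus\{i\}}(X_i+X_j).
\end{equation}
In particular the product does not depend on $i$, and $D_I$ divides $D_{I'}$
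whenever $I\subseteq I'$.

\begin{thm}\label{t:pres}
For every stability condition $\theta$, both the rational Chow ring and the
rational cohomology ring of $\cM^{\theta\sst}$ are isomorphic to
\[
 \cA^\theta:=\cA/(D_I\mid I\text{ minimal forbidden}).
\]
\end{thm}

\begin{proof}
Remove the forbidden diagonals from $P$ one at a time, in order of decreasing
$|I|$. Suppose that $U$ is the open set left so far and that $\Delta_I$ comes
next. Put $Z=U\cap\Delta_I$ and fix $i\in I$. We show that
$h(U\setminus Z)=h(U)/(D_I)$. This suffices, since each forbidden set contains a
minimal one.

The sets already used include all proper supersets of $I$, and each of them
meets $I$ without being contained in it. Hence
\[
 Z=\{p\in P\mid p_j=p_i\text{ if and only if }j\in I\}.
\]
So $p\mapsto p_i$ makes $Z$ an affine bundle over $\PP^1$, and homotopy
invariance gives $h(Z)=h(\PP^1)=\Q[X_i]$. For the inclusion
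$\iota\colon Z\to U$, it follows that $\iota^*$ is surjective. By the projection
formula $\iota_*\iota^*a=aD_I$, the image of $\iota_*$ is the ideal $(D_I)$. Now
consider the exact sequence
\[
 h(Z)\xrightarrow{\ \iota_*\ }h(U)\longrightarrow h(U\setminus Z).
\]
For Chow rings the second map is always surjective. For cohomology, the long
exact Gysin sequence shows that it is surjective provided $\iota_*$ is injective.
This is the case, because $\iota^*\iota_*$ is multiplication by
$\iota^*D_I=(2X_i)^{|I|-1}$ on the domain $\Q[X_i]$.
\end{proof}

In \cite[Sect.\ 4]{FR} the ideal is generated by two elements for each minimal
forbidden set $I$. With $k=|I|$, and with $e_s(I)$ the $s$-th elementary
symmetric polynomial in the $X_j$ for $j\in I$ (zero unless $0\leq s\leq k$),
they are
\[
 R_I=\sum_{\nu\geq0}e_{k-1-2\nu}(I)\,Y^\nu,\qquad
 S_I=\sum_{\nu\geq0}e_{k-2\nu}(I)\,Y^\nu .
\]
We recover that form of the presentation in

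\begin{cor}\label{c:RS}
In $\cA$ we have $R_I=D_I$ and $S_I=X_iD_I$ for $i\in I$. Hence
\[
 A^*(\cM^{\theta\sst})_\Q\cong\cA/(R_I,S_I\mid I\text{ minimal forbidden}).
\]
\end{cor}

\begin{proof}
Let $J=I\setminus\{i\}$. Expanding \eqref{e:D} gives
$D_I=\sum_{r\geq0}e_{k-1-r}(J)X_i^r$ and
$X_iD_I=\sum_{r\geq0}e_{k-r}(J)X_i^r$. In each sum, combine the terms $r=2\nu$
and $r=2\nu+1$, using $X_i^2=Y$ and $e_s(J)+X_ie_{s-1}(J)=e_s(I)$.
\end{proof}

\section{Comparing the Ring Structures}\label{s:ring}

The two resolutions will be told apart by

\begin{prop}\label{p:trunc}
Let $\theta$ be generic and let $k\geq3$. There is a surjective ring homomorphism
$\cA^\theta\to\Q[t]/(t^k)$ if and only if some minimal forbidden subset has more
than $k$ elements.
\end{prop}

\begin{proof}
Let $J$ be minimal forbidden with $|J|>k$. Define a surjection
$\phi\colon\cA\to\Q[t]/(t^k)$ by
\[
 X_j\mapsto t\quad(j\in J),\qquad X_j\mapsto-t\quad(j\notin J),\qquad
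 Y\mapsto t^2 .
\]
Then $\phi(D_J)=(2t)^{|J|-1}=0$. Any other minimal forbidden set $I$ contains
some $i\in J$ and some $j\notin J$, so $\phi$ kills the factor $X_i+X_j$ of
$D_I$. Thus $\phi$ descends to $\cA^\theta$.

Conversely, let $\phi\colon\cA^\theta\to\Q[t]/(t^k)$ be surjective. The $X_i$ are
nilpotent, as $M^\theta$ is a variety, so $\phi(X_i)\equiv a_it$ modulo $t^2$
with $a_i\in\Q$. By surjectivity, the $a_i$ are not all zero. Since $k\geq3$, the
relations $X_i^2=X_j^2$ give $a_i^2=a_j^2$. So there is an $a\neq0$ such that the
sets $\{i\mid a_i=a\}$ and $\{i\mid a_i=-a\}$ are complementary. One of them is
forbidden, and hence contains a minimal forbidden set $I$. For this $I$, each
factor in \eqref{e:D} is sent to $\pm2at$ modulo $t^2$, that is, to a unit times
$t$. Now $\phi(D_I)=0$ forces $|I|-1\geq k$.
\end{proof}

\begin{thm}\label{t:main}
For $m=2n\geq 6$, there is no ring isomorphism, graded or not, between
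$A^*(M^{\theta^+})_\Q$ and $A^*(M^{\theta^-})_\Q$.
\end{thm}

\begin{proof}
By Lemma \ref{l:min}, $\theta^+$ has a minimal forbidden subset with $n+1$
elements, while all those of $\theta^-$ have $n$ elements. By Proposition
\ref{p:trunc}, the ring $\Q[t]/(t^n)$ is a quotient of $\cA^{\theta^+}$ but not
of $\cA^{\theta^-}$. These are the two Chow rings, by Theorem \ref{t:pres}.
\end{proof}

\begin{rem}
The invariant has a geometric source. Let $\theta$ be generic and $J$ minimal
forbidden, and consider the locus in $M^\theta$ where all points outside $J$
coincide. Place them at $\infty$. The other points then form a non-constant tuple
in $\C^J$, taken up to affine transformations, so the locus is a $\PP^{|J|-2}$.
These are the ``maximal degenerations'' of \cite{Pak}. Thus $M^{\theta^+}$
contains a $\PP^{n-1}$, and the proof above shows that the ring of
$M^{\theta^-}$ leaves no room for one.
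\end{rem}

Theorem \ref{t:pres} identifies $\cA^{\theta^\pm}$ with the cohomology rings as
well. Together with Remark \ref{r:small}, this gives

\begin{cor}\label{c:main}
For every $n\geq3$, the varieties $M^{\theta^+}$ and $M^{\theta^-}$ are small
desingularizations of $M^{\theta^0\sst}$ with
$H^*(M^{\theta^+};\Q)\not\cong H^*(M^{\theta^-};\Q)$ as rings.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott.
\newblock The Yang--Mills equations over Riemann surfaces.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 308:523--615, 1983.

\bibitem{EG}
D.~Edidin and W.~Graham.
\newblock Equivariant intersection theory.
\newblock {\em Invent. Math.}, 131(3):595--634, 1998.

\bibitem{FHS}
M.~Farber, J.-C. Hausmann, and D.~Sch\"utz.
\newblock On the conjecture of Kevin Walker.
\newblock {\em J. Topol. Anal.}, 1:65--86, 2009. arXiv:0708.2995.

\bibitem{FR}
H.~Franzen and M.~Reineke.
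\newblock Cohomology rings of moduli of point configurations on the projective
line.
\newblock {\em Proc. Amer. Math. Soc.}, 146:2327--2341, 2018. We refer to the
version arXiv:1611.01092.

\bibitem{GM}
M.~Goresky and R.~MacPherson.
\newblock Problems and bibliography on intersection homology.
\newblock In {\em Intersection cohomology (Bern, 1983)}, volume~50 of {\em Progr.
Math.}, pages 221--233. Birkh\"auser, Boston, 1984.

\bibitem{HK}
J.-C. Hausmann and A.~Knutson.
\newblock The cohomology ring of polygon spaces.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 48(1):281--321, 1998.

\bibitem{Kir}
F.~Kirwan.
\newblock {\em Cohomology of quotients in symplectic and algebraic geometry},
volume~31 of {\em Mathematical Notes}.
\newblock Princeton University Press, 1984.

\bibitem{GIT}
D.~Mumford, J.~Fogarty, and F.~Kirwan.
\newblock {\em Geometric invariant theory}.
\newblock Springer-Verlag, Berlin, third edition, 1994.

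\bibitem{Pak}
V.~E. Paksoy.
\newblock On the cohomology of spatial polygons in Euclidean spaces.
\newblock arXiv:math/0611446, 2006.

\bibitem{Rei}
M.~Reineke.
\newblock Quiver moduli and small desingularizations of some GIT quotients.
\newblock arXiv:1511.08316, 2015.

\bibitem{ST}
H.~Spink and D.~Tseng.
\newblock $PGL_2$-equivariant strata of point configurations in $\PP^1$.
\newblock arXiv:1808.05719, 2018.

\end{thebibliography}
\end{document}
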